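\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\title[The sticky Furstenberg set theorem]{A short proof of the \\ sticky Furstenberg set theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hd}{\dim_{\mathrm{H}}}
\newcommand{\D}{\mathbf{d}}
\newcommand{\I}{\mathbf{i}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\begin{abstract}
Orponen and Shmerkin proved that if the line family of an $(s,t)$-Furstenberg set $F\subset\R^2$ has packing dimension $t$, then
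\[ \Hd F\ge \min\left\{s+t,\tfrac{3s+t}{2},s+1\right\}. \]
We give a short proof of this theorem and of its $\delta$-discretised form. It uses neither Bourgain's projection theorem, nor radial projections, nor any earlier bound for Furstenberg sets. These are replaced by an elementary argument about the gaps in a quotient set $(B-B)/(C-C)$. The one theorem we quote is the asymmetric Balog--Szemer\'edi--Gowers theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of the main result of Orponen and Shmerkin \cite{OS}, the sharp dimension bound for sticky Furstenberg sets. We first state the result, and then explain which parts of the known proof can be dispensed with.

\subsection{Furstenberg sets}
Let $s\in(0,1]$ and $t\in[0,2]$. A set $F\subset\R^2$ is called an \emph{$(s,t)$-Furstenberg set} if it meets each line of some non-empty family $\mathcal{L}$, with $\Hd\mathcal{L}\ge t$, in a set of Hausdorff dimension at least $s$. Dimensions of line families are computed by identifying the line $y=ux+v$ with the point $(u,v)$, and by exchanging the axes for steep lines. The question of how small $F$ can be was popularised by Wolff \cite{Wolff}. The following is \cite[Theorem 1.18]{OS}. No measurability is assumed.

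\begin{thm}[Orponen--Shmerkin]\label{thm:main}
Let $s\in(0,1]$ and $t\in[0,2]$. Suppose that $\mathcal{L}$ is a non-empty line family whose Hausdorff and packing dimensions both equal $t$, and that $F\subset\R^2$ satisfies $\Hd(F\cap\ell)\ge s$ for every $\ell\in\mathcal{L}$. Then
\[ \Hd F\ge \min\left\{s+t,\tfrac{3s+t}{2},s+1\right\}. \]
\end{thm}

The work lies in a $\delta$-discretised statement. Write $|P|_r$ for the number of half-open cubes of the grid $r\Z^n$ which meet $P\subset\R^n$. A non-empty bounded set $P$ is a \emph{$(\delta,s,K)$-set} if $|P\cap B(x,r)|_\delta\le Kr^s|P|_\delta$ for all $x$ and all $r\in[\delta,1]$.

\begin{thm}\label{thm:discrete}
Let $s\in(0,1]$, $t\in[0,2]$ and $\kappa<\min\{t,(s+t)/2,1\}$. There is $\epsilon>0$ with the following property. Let $\delta\in(0,\epsilon]$, and let $L\subset[-1,1]^2$ be a $(\delta,t,\delta^{-\epsilon})$-set with
\[ |L|_r\le\delta^{-\epsilon}r^{-t},\qquad r\in[\delta,1]. \]
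For each $\ell\in L$, let $E_\ell\subset[-1,1]$ be a $(\delta,s,\delta^{-\epsilon})$-set with $|E_\ell|_\delta\ge M$. Then
\[ \big|\{(x,ux+v):\ell=(u,v)\in L,\ x\in E_\ell\}\big|_\delta\ge M\delta^{-\kappa}. \]
\end{thm}

Up to point-line duality, Theorem \ref{thm:discrete} contains \cite[Theorem 5.2]{OS}. Ren and Wang \cite{RW} removed the packing dimension hypothesis from Theorem \ref{thm:main}, but their proof takes this discretised theorem as an input.

\subsection{\texorpdfstring{The $ABC$ sum-product problem}{The ABC sum-product problem}}
Roughly, the $ABC$ theorem says that if $A,B,C\subset\R$ have positive dimensions $\alpha,\beta,\gamma$, and $A+cB$ is no larger than $A$ for $c\in C$, then $\alpha\ge\min\{\beta+\gamma,1\}$. In \cite{OS} it is one link in the following chain:
\begin{align*}
\text{Bourgain's projection theorem \cite{Bo}}&\Longrightarrow \epsilon\text{-improved Furstenberg bound \cite{OS23}}\\
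&\Longrightarrow\text{radial projection theorem \cite{OSW}}\\
&\Longrightarrow ABC\text{ theorem}\\
&\Longrightarrow\text{projection theorem for regular sets}\\
&\Longrightarrow\text{Theorem \ref{thm:main}.}
\end{align*}
See \cite{Guth} for an exposition. O'Regan, Shmerkin and Wang \cite{ORSW} have since found a short proof of the first statement in the chain.

Our starting point is that the $ABC$ theorem is only needed when $A$ and $B$ are \emph{regular}, meaning that they have the same dimension between any two scales. This case, Theorem \ref{thm:ABC} below, has a direct proof, so the first three statements in the chain are not needed. We also replace the last two implications by the study of one extremal configuration. The general $ABC$ theorem and the projection theorem of \cite{OS} are therefore not steps in our argument, and we do not reprove them. Since we argue by compactness, we obtain no explicit value of $\epsilon$ in Theorem \ref{thm:discrete}.

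\subsection{Structure of the paper}
Section \ref{s:prelim} sets up a way of counting in which all the uniformisation is done by one lemma. The proof then runs as follows:
\begin{align*}
\text{expansion (Proposition \ref{prop:expansion})}&\Longrightarrow\text{regular $ABC$ (Theorem \ref{thm:ABC})}\\
&\Longrightarrow\text{Theorem \ref{thm:discrete}}\Longrightarrow\text{Theorem \ref{thm:main}}.
\end{align*}
The first two statements are proved in Section \ref{s:ABC}, and the other two in Sections \ref{s:Furst} and \ref{s:cont}.

\subsection{Some proof ideas}
This subsection is informal, and nothing later depends on it.

\subsubsection{The $ABC$ theorem}
Standard additive combinatorics reduces matters to the case where short sums of products $\pm bc$ lie in a regular set of dimension $\alpha$. Suppose that $\alpha<\min\{\beta+\gamma,1\}$, and let $Q=(B-B)/(C-C)$. If $\theta\in(2B-2B)/(C-C)$, then clearing the denominator shows that $B-\theta C$ has dimension at most $\alpha$. The map $(b,c)\mapsto b-\theta c$ is then far from injective, and this forces $\theta$ to be very close to $Q$.

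Now take $b/c\in Q$. Since $B$ is regular, it has positive differences $b^*$ of every order of magnitude. We can therefore move a prescribed small distance to the right, to $(b+b^*)/c$, and we land next to another point of $Q$. So $Q$ has no gaps, and $B-\theta C$ is small for \emph{every} $\theta\in[0,1]$. Averaging over $\theta$, as in Marstrand's theorem, shows that this is impossible.

\subsubsection{Furstenberg sets}
Consider a configuration in which the number $\delta^{-\beta}$ of lines through a typical point is as large as possible. This number is submultiplicative across scales, so the same exponent $\beta$ appears between any two scales. Two points $(x,y)$ and $(x',y')$ on a line of slope $u$ satisfy
\[ y=y'+u(x-x'). \]
Fix $x'$ and confine both points to a small square. Then $y'$, $u$ and $x-x'$ are independent, of dimensions $t-\beta$, $\beta$ and at least $s$. For fixed $x$, the left side also has dimension $t-\beta$. If $\beta>0$, the $ABC$ theorem gives $t-\beta\ge\min\{\beta+s,1\}$, which is the required bound.

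\subsection{Further connections and related results}
The plan of finding an $ABC$ configuration between the scales $\Delta$ and $\Delta^2$ is that of \cite{OS}, and has a precursor in \cite{Or}. The independence in Lemma \ref{lem:extremal} is a form of an argument of Hong Wang, presented in \cite[Section 5]{OS}. Extremal configurations are used in a similar spirit by Wang and Zahl \cite{WZ}. The formalism of Section \ref{s:uniform} is a finitary version of coarse dimension \cite{Hr}, and is close to the limiting branching functions of Cohen, Pohoata and Zakharov \cite{CPZ}.

The quotient set $(B-B)/(C-C)$, and the Cauchy--Schwarz step which puts $B$ and $C$ on an equal footing, appear in \cite{OS}, following work of Orponen and Venieri over prime fields \cite{OV}. Testing whether a quotient set is closed under a simple move is a familiar idea in the sum-product theory that grew out of \cite{BKT}. The closest relative of Proposition \ref{prop:expansion} is the ``dense or gap'' dichotomy of Guth, Katz and Zahl \cite{GKZ}, whose moves are $q\mapsto q/2$ and $q\mapsto(q+1)/2$. The second of these would create products of two elements of $C$, over which we have no control. The new ingredient here is the move $b/c\mapsto(b+b^*)/c$, which creates only products from $BC$ and yields the sharp exponent at once. Combining Marstrand's theorem with non-injectivity goes back to Edgar and Miller \cite{EM}, and is also central in \cite{ORSW}.

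An entropy proof of the $ABC$ theorem by Eberhard and Varj\'u is reported in \cite{OS}; we have not seen it. Recently, Orponen and Shmerkin \cite{OSspread} used an inverse theorem for convolutions to prove a stronger sticky estimate under an additional ``spread-out'' hypothesis, which is not available in Theorem \ref{thm:main}.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation and terminology}
Until the end of Section \ref{s:Furst}, the scale $\delta$ runs through a sequence tending to $0$, and we pass to subsequences freely. Sets and maps depend on $\delta$, while exponents do not. We write $f\lesssim g$ or $f=O(g)$ for an inequality with a constant independent of $\delta$. We write $f\lessapprox g$ if, for every $\eta>0$, we have $f\le\delta^{-\eta}g$ once $\delta$ is small, uniformly in any points, intervals and radii involved. The notation $f\approx g$ means $f\lessapprox g\lessapprox f$. If a construction works with a loss of $\delta^{-\eta}$ for every fixed $\eta>0$, then letting $\eta\to0$ slowly makes the loss $\lessapprox1$.

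For a finite set, $|\cdot|$ denotes cardinality, and for an interval it denotes length. A subset $\Omega'$ of a finite set $\Omega$ is \emph{large} if $|\Omega'|\approx|\Omega|$. For a positive integer $k$, the set $kG$ is the $k$-fold sumset of $G$. Fibres of maps are understood to be non-empty.

\subsection{Uniform variables and their dimensions}\label{s:uniform}

\begin{definition}
Let $\Omega$ be finite and non-empty. A \emph{variable} is a map $\xi$ on $\Omega$ taking at most $\delta^{-O(1)}$ values. It is \emph{uniform}, of \emph{dimension} $\D(\xi)$, if all its fibres have size $\approx\delta^{\D(\xi)}|\Omega|$. A family of variables is \emph{jointly uniform} if every finite tuple of them is a uniform variable.
\end{definition}

A uniform variable takes $\approx\delta^{-\D(\xi)}$ values, both on $\Omega$ and on any large subset. So if it is also uniform on a large subset, its dimension there is the same.

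\begin{lemma}\label{lem:uniform}
Along a subsequence of scales, any countable family of variables is jointly uniform on some large subset of $\Omega$.
\end{lemma}

\begin{proof}
List the finite tuples as $\xi^1,\xi^2,\ldots$. Fix $k$, and suppose that each of $\xi^1,\ldots,\xi^k$ takes at most $\delta^{-N}$ values. Their fibres of size less than $\delta^{N+1}|\Omega|$ cover at most $k\delta|\Omega|$ points. The sizes of the other fibres fall into $O(\log(1/\delta))$ dyadic classes. Hence there are numbers $m_1,\ldots,m_k$ and a set $\Omega'$ of size $\mu|\Omega|$, with $\mu\approx1$, such that every fibre of $\xi^j$ meeting $\Omega'$ has size in $[m_j,2m_j)$.

As long as a fibre of some $\xi^j$, $j\le k$, contains at least one but fewer than $\mu m_j/(2k)$ of the remaining points of $\Omega'$, delete those points. At most $|\Omega|/m_j$ fibres of $\xi^j$ meet $\Omega'$, and each is emptied at most once. So at least half of $\Omega'$ survives, and on the surviving set all fibres of $\xi^j$ have size $\approx m_j$. Let $k\to\infty$ slowly, and pass to a subsequence along which each of the bounded ratios $\log(m_j/|\Omega|)/\log\delta$ converges.
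\end{proof}

We adopt the following convention. \emph{Whenever countably many new variables are introduced, we apply Lemma \ref{lem:uniform} to them together with the old ones.} This changes none of the dimensions already computed.

Put
\[ \D(\xi\mid\zeta):=\D(\xi,\zeta)-\D(\zeta),\qquad \I(\xi;\zeta):=\D(\xi)-\D(\xi\mid\zeta)=\I(\zeta;\xi). \]
On \emph{every} fibre of $\zeta$, the variable $\xi$ is uniform of dimension $\D(\xi\mid\zeta)$. A map takes fewer values on a smaller set, so $\D(\xi\mid\zeta,\phi)\le\D(\xi\mid\phi)$. We say that $\zeta$ \emph{determines} $\phi$ if $\phi$ takes $O(1)$ values on each fibre of $\zeta$. In that case adding $\phi$ to a tuple which contains $\zeta$ does not change its dimension, and consequently
\begin{equation}\label{eq:mono}
\D(\xi\mid\zeta)\le\D(\xi\mid\phi)\qquad\text{and}\qquad 0\le\I(\xi;\phi)\le\I(\xi;\zeta).
\end{equation}
Two variables which determine each other are \emph{equivalent}, and may be exchanged in all these expressions.

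For a map $f\colon\Omega\to\R^n$ with $|f|\lesssim1$, and $a\in[0,1]$, we define the variable
\[ f_a:=\lfloor f/\delta^a\rfloor\in\Z^n, \]
which records $f$ to precision $\delta^a$. If $a\le b$, then $f_b$ determines $f_a$, while $f_a$ leaves $O(\delta^{-n(b-a)})$ possibilities for $f_b$. Dimensions are therefore Lipschitz functions of such indices. In particular, relations proved for rational indices remain true for any real indices introduced later.

Finally, replacing the scale $\delta$ by $\delta^h$, for a fixed $h>0$, preserves the meaning of $\lessapprox$ and divides all dimensions by $h$.

\subsection{Two combinatorial tools}
The first tool is \cite[Theorem 2.35]{TV}. A \emph{$K$-approximate group} is a finite set $H=-H$, containing $0$, such that $H+H$ can be covered by at most $K$ translates of $H$.

\begin{thm}[Asymmetric Balog--Szemer\'edi--Gowers]\label{thm:BSG}
Let $A,S$ be finite non-empty subsets of an abelian group, with $|A|\le N|S|$ and $N\ge10$. Suppose that $a+e=a'+e'$ has at least $2\mu|A||S|^2$ solutions with $a,a'\in A$ and $e,e'\in S$, where $0<\mu\le1$. Let $\eta>0$, and put $K=C_\eta\mu^{-C_\eta}N^\eta$, where $C_\eta$ is a sufficiently large constant depending only on $\eta$. Then there are a $K$-approximate group $H$, a set $T$ and an element $z$ such that
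\[ |T|\le K|A|/|H|,\qquad |A\cap(T+H)|\ge|A|/K,\qquad |S\cap(z+H)|\ge|S|/K. \]
\end{thm}

When $N\lesssim\delta^{-1}$ and $\mu\approx1$, we may thus take $K\approx1$. The second tool is two-sided dependent random choice, as in \cite{AKS,KS}; see also \cite{FS}.

\begin{lemma}\label{lem:DRC}
Let $B,C$ be non-empty sets of size at most $\delta^{-2}$, and let $\Gamma$ be a large subset of $B\times C$, viewed as a bipartite graph. There are large subsets $B'\subset B$ and $C'\subset C$ such that any four vertices of $B'$ have $\approx|C|$ common neighbours in $C'$, and any two vertices of $C'$ have $\approx|B|$ common neighbours in $B'$. The vertices need not be distinct.
\end{lemma}

\begin{proof}
Let $\mu=|\Gamma|/(|B||C|)\approx1$. Fix $\eta>0$ and integers $k\ge5/\eta$ and $m\ge(2k+9)/\eta$. Let $B'$ be the common neighbourhood of $m$ independent, uniformly random vertices of $C$. By convexity $\mathbb{E}|B'|\ge\mu^m|B|$, so $|B'|\ge\mu^m|B|/2$ with probability at least $\mu^m/2$. The probability that $B'$ contains a $(k+4)$-tuple with fewer than $\delta^\eta|C|$ common neighbours is at most $|B|^{k+4}\delta^{\eta m}\le\delta$. For small $\delta$ we may therefore fix a large $B'$ containing no such tuple.

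Next let $C'$ be the common neighbourhood of $k$ independent random vertices of $B'$. The probability that $C'$ contains a pair with fewer than $\delta^\eta|B'|$ common neighbours in $B'$ is at most $|C|^2\delta^{\eta k}\le\delta$. Fix $C'$ containing no such pair. The common neighbours in $C'$ of four vertices of $B'$ are exactly the common neighbours of a $(k+4)$-tuple from $B'$, so there are at least $\delta^\eta|C|$ of them. Now let $\eta\to0$ slowly.
\end{proof}

\section{\texorpdfstring{The $ABC$ sum-product problem for regular sets}{The ABC sum-product problem for regular sets}}\label{s:ABC}

Here is the case of the $ABC$ theorem that we need.

\begin{thm}\label{thm:ABC}
Let $\alpha\ge0$ and $\beta,\gamma>0$. Suppose that $X,Y,Z\colon\Omega\to[-2,2]$ satisfy
\begin{itemize}
\item[\textup{(i)}] $\D(X_\lambda)=\alpha\lambda$, $\D(Y_\lambda)=\beta\lambda$ and $\D(Z_\lambda)\ge\gamma\lambda$ for all $\lambda\in\Q\cap[0,1]$,
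\item[\textup{(ii)}] $\D(X_1,Y_1,Z_1)=\D(X_1)+\D(Y_1)+\D(Z_1)$,
\item[\textup{(iii)}] $\D((X+YZ)_1\mid Z_1)\le\alpha$.
\end{itemize}
Then $\alpha\ge\min\{\beta+\gamma,1\}$.
\end{thm}

\subsection{An expansion estimate}
Call a set $G\subset\R$ \emph{$\alpha$-thin} if
\[ |G\cap I|_r\lessapprox(|I|/r)^\alpha\qquad\text{for all intervals $I$ and all }\delta\le r\le|I|. \]
The next proposition is the heart of the paper.

\begin{proposition}\label{prop:expansion}
Let $\alpha\ge0$ and $\beta,\gamma>0$. Let $B,C\subset\delta\Z\cap[-5,5]$ be non-empty sets such that, for all $R\in[\delta,1]$ and all intervals $I$ of length $R$,
\begin{equation}\label{eq:BC}
|B\cap I|\lessapprox R^\beta|B|,\qquad |B|_R\lessapprox R^{-\beta},\qquad |C\cap I|\lessapprox R^\gamma|C|.
\end{equation}
Let $\Gamma\subset B\times C$ be large, and put $G=\{bc:(b,c)\in\Gamma\}$. If $3G-3G$ is $\alpha$-thin, then $\alpha\ge\min\{\beta+\gamma,1\}$.
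\end{proposition}

\begin{proof}
The bounds \eqref{eq:BC} pass to large subsets, so we may assume that the conclusion of Lemma \ref{lem:DRC} holds with $B'=B$ and $C'=C$. Suppose that $\alpha<\tau:=\min\{\beta+\gamma,1\}$. Fix $\eta\in(0,\frac16)$ with $(\frac12-3\eta)\tau>\frac\alpha2$, and put
\[ \rho:=\delta^{1/2},\qquad r:=\delta^\eta. \]
Thus $(\rho/r^3)^\tau$ is smaller than $\rho^\alpha$ by a fixed power of $\delta$.

Let $w=(w_1,w_2)$ be the difference of two independent, uniformly random points of $B\times C$. By \eqref{eq:BC},
\begin{equation}\label{eq:diag}
\mathbb{P}(|w|\le R)\lessapprox R^\tau,\qquad R\ge\delta.
\end{equation}
Write $P_R(\theta):=\mathbb{P}(|w_1-\theta w_2|\le R)$, and define finite sets $Q\subset Q^+$ by
\begin{align*}
Q&:=\{b/c:\ b\in B-B,\ c\in C-C,\ c\ge\rho\},\\
Q^+&:=\{b/c:\ b\in 2B-2B,\ c\in C-C,\ c\ge\rho\}.
\end{align*}
Since $\gamma>0$, the set $C$ has diameter at least $\rho$, and so $0\in Q$.

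\medskip
\noindent\emph{Step 1. If $\theta\in Q^+\cap[0,2]$ and $R\in[\rho,1]$, then $P_R(\theta)\gtrapprox R^\alpha$.}

Write $\theta=(b_1+b_2-b_3-b_4)/(c_1-c_2)$ with $b_i\in B$, $c_i\in C$ and $c_1-c_2\ge\rho$. Let $b$ be a common neighbour of $c_1,c_2$, and let $c$ be a common neighbour of $b_1,\ldots,b_4$. These pairs $(b,c)$ form a large subset of $B\times C$, and they satisfy
\[ (c_1-c_2)(b-\theta c)=bc_1+b_3c+b_4c-bc_2-b_1c-b_2c\in3G-3G. \]
The left side lies in a fixed interval of length $30(c_1-c_2)$. Apply thinness in this interval, at the scale $R(c_1-c_2)\ge\delta$. It shows that the numbers $b-\theta c$ are covered by $\lessapprox R^{-\alpha}$ intervals of length $R$. The claim follows from Cauchy--Schwarz.

\medskip
\noindent\emph{Step 2. Every $\theta\in Q^+\cap[0,2]$ is within $r^3$ of $Q$.}

By Step 1, the event $|w_1-\theta w_2|\le\rho$ has probability $\gtrapprox\rho^\alpha$. On the part of this event where $|w_2|<\rho/r^3$ we have $|w|\lesssim\rho/r^3$. By \eqref{eq:diag} that part has probability $\lessapprox(\rho/r^3)^\tau$, which is smaller. So some value of $w$ satisfies both $|w_1-\theta w_2|\le\rho$ and $|w_2|\ge\rho/r^3$. Then $w_1/w_2\in Q$ and $|\theta-w_1/w_2|\le r^3$.

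\medskip
\noindent\emph{Step 3. Every $\theta\in[0,1]$ is within $2r$ of $Q\cap[0,1]$.}

Let $q\ge0$ be the largest element of $Q$ with $q\le\theta$, and write $q=b/c$ as in the definition of $Q$. Note that $\delta\le cr^2\le cr\le1$, and that $|B|_R\approx R^{-\beta}$ for $R\in[\delta,1]$, by \eqref{eq:BC}. Since $\beta>0$, a maximal $cr^2$-separated subset of $B$ has more than $|B|_{cr}$ points. Two of them lie in one interval of length $cr$, so there is $b^*\in B-B$ with $cr^2\le b^*\le cr$. Hence
\[ \frac{b+b^*}{c}\in Q^+\cap[q+r^2,q+r]. \]
Step 2 now gives $q^*\in Q$ with $q<q^*\le q+2r$. The maximality of $q$ implies $q^*>\theta$, and so $\theta-q<2r$.

\medskip
\noindent\emph{Step 4. Averaging over $\theta$.}

Since $|w_2|\le10$, Steps 1 and 3 show that $P_{21r}(\theta)\gtrapprox r^\alpha$ for every $\theta\in[0,1]$. For fixed $w\neq0$, the set of $\theta\in[0,1]$ with $|w_1-\theta w_2|\le21r$ has length $\lesssim r/|w|$. Using \eqref{eq:diag} and $\tau\le1$, and summing over dyadic $R$ with $r\le R\lesssim1$, we obtain
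\[ r^\alpha\lessapprox\int_0^1P_{21r}(\theta)\,d\theta\lesssim\mathbb{E}\min\Big\{1,\frac{r}{|w|}\Big\}\lessapprox\sum_R\frac rR\cdot R^\tau\lessapprox r^\tau. \]
As $r$ is a fixed positive power of $\delta$, this contradicts $\alpha<\tau$.
\end{proof}

\begin{remark}
The complex analogue of Theorem \ref{thm:main} fails because of the subfield $\R\subset\mathbb{C}$, so any proof must tell the two fields apart. Theorem \ref{thm:BSG} holds in every abelian group and cannot do so. The distinction is made in Step 3, which uses the order of $\R$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:ABC}}
Let $A,B,C\subset\delta\Z$ be the sets of values of $\delta X_1$, $\delta Y_1$ and $\delta Z_1$. By (i), the set $A$ is $\alpha$-thin, and $B,C$ satisfy \eqref{eq:BC}. Indeed, when all lengths and radii belong to $\{\delta^{j/N}:0\le j\le N\}$, these bounds are immediate from joint uniformity. Rounding to such scales costs a factor $\delta^{-O(1/N)}$, and $N$ is arbitrary.

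By (ii), the values of $\delta(X_1,Y_1,Z_1)$ form a large subset of $A\times B\times C$. By (iii), the map $(a,b,c)\mapsto(\lfloor(a+bc)/\delta\rfloor,c)$ takes $\lessapprox|A||C|$ values on this subset. By Cauchy--Schwarz, the inequality
\[ |a+(b-b')c-a'|\le\delta \]
has $\gtrapprox|A||B|^2|C|$ solutions $(a,a',b,b',c)\in A^2\times B^2\times C$. Fix the most frequent $b'$, and replace $B$ by $B-b'\subset[-5,5]$. This preserves \eqref{eq:BC}, and now $|a+bc-a'|\le\delta$ has $\gtrapprox|A||B||C|$ solutions.

For each pair $(b,c)$ there are at most three $e\in\delta\Z$ with $|e-bc|\le\delta$. Let $e(b,c)$ be one which maximises $|A\cap(A-e)|$. This maximum is at most $|A|$, and its average over $(b,c)$ is $\gtrapprox|A|$. So it is $\approx|A|$ on a large set $\Gamma_0\subset B\times C$. By Lemma \ref{lem:uniform} we may assume that the variable $e$ is uniform on $\Gamma_0$.

Put $S=e(\Gamma_0)$. Then $\approx|A||S|$ pairs in $A\times S$ have their sum in $A$. By Cauchy--Schwarz, Theorem \ref{thm:BSG} applies in the group $\delta\Z$ with $\mu\approx1$. Let $H,T,z$ be as in that theorem, with $K\approx1$. Since $e$ is uniform, the set
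\[ \Gamma:=\{(b,c)\in\Gamma_0:e(b,c)\in z+H\} \]
is large. If $G=\{bc:(b,c)\in\Gamma\}$, then $3G-3G$ lies within distance $6\delta$ of $6H$. By Proposition \ref{prop:expansion}, it only remains to show that $6H$ is $\alpha$-thin.

For some $z'\in T$, the set $A':=(A-z')\cap H$ satisfies $|A'|\ge|H|/K^2$. Also $|7H|\le K^6|H|$. Let $I$ be an interval, let $\delta\le r\le|I|$, and let $V$ be a maximal $r$-separated subset of $6H\cap I$. Since $V-A'\subset7H$, some difference is attained by at least $|V||A'|/|7H|\ge|V|/K^8$ pairs in $V\times A'$. So a translate of $A$ contains $\gtrapprox|V|$ points of $V$. As $A$ is $\alpha$-thin, $|V|\lessapprox(|I|/r)^\alpha$, as required. \qed

\section{Furstenberg set estimates}\label{s:Furst}

Fix $s\in(0,1]$ and $t\in[0,2]$. We regard $(u,v,x)\in[-1,1]^3$ as a line $\ell$ with a marked point $p$ on it, where
\[ \ell:=(u,v),\qquad y:=ux+v,\qquad p:=(x,y). \]

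\begin{definition}
A \emph{configuration} consists of a sequence of scales $\delta\to0$ and finite non-empty sets $\Omega\subset[-1,1]^3$ on which the variables $\ell_a,x_a,y_a$, $a\in\Q\cap[0,1]$, are jointly uniform and satisfy
\[ \D(\ell_a)=ta\qquad\text{and}\qquad\D(x_a\mid\ell_1)\ge sa. \]
We write $\sigma(\Omega):=\D(\ell_1\mid p_1)$ and $\iota(\Omega):=\I(x_1;\ell_1)$.
\end{definition}

Thus $\approx\delta^{-\sigma(\Omega)}$ lines are marked at each point, at resolution $\delta$. The number $\iota(\Omega)$ measures how much the set of marked $x$-coordinates depends on the line.

\begin{proposition}\label{prop:mult}
Every configuration satisfies $\sigma(\Omega)\le\max\{0,\frac{t-s}{2},t-1\}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:discrete} assuming Proposition \ref{prop:mult}]
If the theorem fails for some $\kappa$, there is a sequence of counterexamples with $\epsilon\to0$ and $\delta\to0$. In $L$ and in each $E_\ell$, keep just one point from every occupied $\delta$-cube. After passing to a large subset of $L$, we may assume that the numbers $|E_\ell|$ agree up to a factor of $2$. Let
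\[ \Omega=\{(\ell,x):\ell\in L,\ x\in E_\ell\}. \]
The variable $\ell_a$ has $\lessapprox\delta^{-ta}$ fibres, each of size $\lessapprox\delta^{ta}|\Omega|$. In particular $|L|\approx\delta^{-t}$, and so the fibres of $(\ell_1,x_a)$ have size $\lessapprox\delta^{t+sa}|\Omega|$. These bounds survive Lemma \ref{lem:uniform}, which therefore turns $\Omega$ into a configuration. Since $(\ell_1,p_1)$ is injective on $\Omega$,
\[ |p(\Omega)|_\delta\approx\delta^{\sigma(\Omega)}|\Omega|\gtrapprox M\delta^{\sigma(\Omega)-t}\ge M\delta^{-\min\{t,(s+t)/2,1\}}. \]
For small $\delta$ this contradicts $|p(\Omega)|_\delta<M\delta^{-\kappa}$.
\end{proof}

The rest of the section proves Proposition \ref{prop:mult}. Let $\beta\in[0,t]$ be the supremum of $\sigma(\Omega)$ over all configurations, and put $\alpha:=t-\beta$. We may assume that $\beta>0$. It suffices to show that
\begin{equation}\label{eq:goal}
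\alpha\ge\min\{\beta+s,1\},
\end{equation}
since this says that $\beta\le(t-s)/2$ or $\beta\le t-1$.

\subsection{Rescaling}
The regularity of the line set allows us to zoom in on it.

\begin{lemma}\label{lem:zoom}
Let $\Omega$ be a configuration, let $0\le a<b\le1$ be rational, and put $h=b-a$. There is a configuration $\Omega^{a,b}$ such that
\begin{align*}
h\,\sigma(\Omega^{a,b})&\ge\D(\ell_b\mid\ell_a,p_b),\\
h\,\iota(\Omega^{a,b})&=\D(x_h\mid\ell_a)-\D(x_h\mid\ell_b).
\end{align*}
\end{lemma}

\begin{proof}
Fix a fibre of $\ell_a$, and let $\ell^0=(u^0,v^0)$ be the value of $\delta^a\ell_a$ on it. Let $\Omega^{a,b}$ be the image of the fibre under
\[ (\ell,x)\mapsto(\tilde\ell,\tilde x):=\big(\delta^{-a}(\ell-\ell^0),x\big), \]
considered at the scale $\delta^h$ and made uniform by Lemma \ref{lem:uniform}. We mark its variables and dimensions with tildes. Then $\tilde\ell_c$ is equivalent to $\ell_{a+ch}$, and $\tilde x_c=x_{ch}$. Hence
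\begin{align*}
h\,\tilde\D(\tilde\ell_c)&=\D(\ell_{a+ch}\mid\ell_a)=tch,\\
h\,\tilde\D(\tilde x_c\mid\tilde\ell_1)&=\D(x_{ch}\mid\ell_b)\ge\D(x_{ch}\mid\ell_1)\ge sch.
\end{align*}
So $\Omega^{a,b}$ is a configuration. The formula for $\iota$ follows in the same way. Finally, $\tilde y=\delta^{-a}(y-u^0x-v^0)$, so $p_b$ determines $\tilde p_1$ on our fibre. The bound for $\sigma$ now follows from \eqref{eq:mono}.
\end{proof}

Divide $[0,1]$ into finitely many intervals $[a,b]$ with rational endpoints. Summing over these intervals, we get
\begin{equation}\label{eq:chain}
\begin{split}
\sigma(\Omega)=\sum\D(\ell_b\mid\ell_a,p_1)&\le\sum\D(\ell_b\mid\ell_a,p_b)\\
&\le\sum(b-a)\,\sigma(\Omega^{a,b})\le\sum(b-a)\beta=\beta.
\end{split}
\end{equation}
The first sum telescopes, and each inequality holds term by term.

\subsection{Finding an extremal configuration}

\begin{lemma}\label{lem:extremal}
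There is a configuration such that $\I(x_c;\ell_b)=0$ for all $b,c\in[0,1]$, and
\begin{equation}\label{eq:profile}
\D(\ell_a,y_b\mid x_c)=\beta a+\alpha b,\qquad0\le a\le b\le c\le1.
\end{equation}
In particular, $\D(y_b\mid x_c)=\alpha b$ for $b\le c$.
\end{lemma}

\begin{proof}
Let $N$ be a positive integer, and take $\Omega$ with $\sigma(\Omega)\ge\beta-1/N$. Consider the $N$ configurations $\Omega^{j/N,(j+1)/N}$, $0\le j<N$. By \eqref{eq:chain}, the average of $\beta-\sigma$ over them is at most $1/N$. By Lemma \ref{lem:zoom}, the average of $\iota$ is
\[ \sum_{j=0}^{N-1}\big[\D(x_{1/N}\mid\ell_{j/N})-\D(x_{1/N}\mid\ell_{(j+1)/N})\big]\le\D(x_{1/N})\le\frac1N. \]
Both quantities are non-negative. So one of these configurations, say $\Omega^{(N)}$, has $\sigma\ge\beta-2/N$ and $\iota\le2/N$.

Enumerate the finite tuples of the variables $\ell_a,x_a,y_a$ with rational indices. From the sequence $\Omega^{(N)}$ select a single set, at a scale $\delta_N\le1/N$ so small that the fibres of the first $N$ tuples have the sizes prescribed by their dimensions, up to a factor $\delta_N^{-1/N}$. Pass to a subsequence of $N$ along which the dimension of every tuple converges. The selected sets then form a configuration $\Omega$ with $\sigma(\Omega)=\beta$ and $\iota(\Omega)=0$. By \eqref{eq:mono}, $\I(x_c;\ell_b)=0$ for all $b,c$.

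For this configuration \eqref{eq:chain} is an equality term by term. Hence, for rational $a\le b\le c$, both ends of
\[ \D(\ell_b\mid\ell_a,p_1)\le\D(\ell_b\mid\ell_a,y_b,x_c)\le\D(\ell_b\mid\ell_a,p_b) \]
equal $\beta(b-a)$. Since $(\ell_b,x_c)$ determines $(\ell_a,y_b)$, we obtain
\[ tb=\D(\ell_b\mid x_c)=\D(\ell_a,y_b\mid x_c)+\beta(b-a). \]
This is \eqref{eq:profile}, and it extends to real indices by continuity.
\end{proof}

From now on $\Omega$ is the configuration of Lemma \ref{lem:extremal}.

\subsection{Finding a branching scale}
Fix $\gamma\in(0,s)$. The continuous function $g(a):=\D(x_a)$ satisfies $sa\le g(a)\le a$. Put $a_0=(s-\gamma)/2$, and let $h$ minimise $g(a)-\gamma a$ on $[a_0,1]$. Then
\[ (s-\gamma)h\le g(h)-\gamma h\le g(a_0)\le a_0, \]
so $0<h\le\frac12$. By minimality,
\begin{equation}\label{eq:branch}
g(c)-g(h)\ge\gamma(c-h),\qquad c\in[h,1].
\end{equation}
Write $\Delta:=\delta^h$, and note that $\delta\le\Delta^2$.

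\subsection{Marking a second point}
Let $\Omega^*\subset\Omega\times\Omega$ consist of the pairs whose two members lie in the same fibre of $(\ell_1,x_h)$. We use unprimed letters for the first member and primed letters for the second. All elements of $\Omega$ have $\approx$ the same number of partners. So tuples of unprimed variables, and likewise tuples of primed variables, are uniform on $\Omega^*$, with the dimensions they had on $\Omega$.

Let $c\in[h,1]$. Each fibre of $(\ell_1,x_h,x_1',x_c)$ in $\Omega^*$ is the product of a fibre of $(\ell_1,x_h,x_c)$ and a fibre of $(\ell_1,x_h,x_1)$ in $\Omega$, and the same holds with $x_c$ omitted. These two tuples are therefore uniform on $\Omega^*$. Comparing the sizes of their fibres, and then using $\I(x_c;\ell_1)=\I(x_h;\ell_1)=0$, we find
\[ \D(x_c\mid\ell_1,x_h,x_1')=\D(x_c\mid\ell_1,x_h)=g(c)-g(h)=\D(x_c\mid x_h). \]
Now make all the variables jointly uniform on $\Omega^*$, as usual. By \eqref{eq:mono},
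\begin{equation}\label{eq:indep}
\D(x_c\mid\zeta)=g(c)-g(h)
\end{equation}
whenever $\zeta$ determines $x_h$ and is determined by $(\ell_1,x_1')$.

\subsection{\texorpdfstring{Applying the $ABC$ theorem}{Applying the ABC theorem}}
Fix a fibre of $W:=(x_1',y_h')$ in $\Omega^*$, and let $(x^0,y^0)$ be the value of $(\delta x_1',\Delta y_h')$ on it. On this fibre define
\[ X:=\frac{y'-y^0}{\Delta},\qquad Y:=u,\qquad Z:=\frac{x-x^0}{\Delta}. \]
These maps take values in $[-2,2]$. Since $|\ell-\ell'|\lesssim\delta$ and $|x'-x^0|\le\delta$, we have $y=y'+u(x-x^0)+O(\delta)$. As $\delta\le\Delta^2$, this gives
\begin{equation}\label{eq:relation}
X+YZ=\frac{y-y^0}{\Delta}+O(\Delta).
\end{equation}
We check the hypotheses of Theorem \ref{thm:ABC} at the scale $\Delta$. Write $\tilde\D$ for dimensions on the fibre at that scale, so that $h\,\tilde\D(\,\cdot\,)=\D(\,\cdot\mid W)$. On the fibre, the variables
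\[ X_\lambda,\quad Y_\lambda,\quad Z_\lambda,\quad(X+YZ)_1, \]
formed at the scale $\Delta$, are respectively equivalent to
\[ y'_{h+\lambda h},\quad\ell'_{\lambda h},\quad x_{h+\lambda h},\quad y_{2h}. \]
For the second equivalence use $u'=u+O(\delta)$ and $v'=y^0-ux^0+O(\Delta)$. For the fourth use \eqref{eq:relation}.

By \eqref{eq:profile} for the primed variables, and by \eqref{eq:indep} and \eqref{eq:branch},
\begin{align*}
h\,\tilde\D(X_\lambda)&=\D(y'_{h+\lambda h}\mid x_1')-\D(y_h'\mid x_1')=\alpha\lambda h,\\
h\,\tilde\D(Y_\lambda)&=\D(\ell'_{\lambda h},y'_h\mid x_1')-\D(y_h'\mid x_1')=\beta\lambda h,\\
h\,\tilde\D(Z_\lambda)&=\D(x_{h+\lambda h}\mid W)=g(h+\lambda h)-g(h)\ge\gamma\lambda h.
\end{align*}
This is (i). The same formulae give
\begin{align*}
h\,\tilde\D(X_1,Y_1)&=\D(\ell_h',y_{2h}'\mid x_1')-\D(y_h'\mid x_1')=(\alpha+\beta)h,\\
h\,\tilde\D(Z_1\mid X_1,Y_1)&=\D(x_{2h}\mid x_1',y_{2h}',\ell_h')=g(2h)-g(h)=h\,\tilde\D(Z_1),
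\end{align*}
which is (ii). Finally, $W$ determines $y_h$, because $|y-y'|\lesssim\Delta$. So \eqref{eq:profile} for the unprimed variables yields
\[ h\,\tilde\D((X+YZ)_1\mid Z_1)=\D(y_{2h}\mid x_{2h},W)\le\D(y_{2h}\mid x_{2h},y_h)=\alpha h, \]
which is (iii).

Theorem \ref{thm:ABC} now shows that $\alpha\ge\min\{\beta+\gamma,1\}$. Letting $\gamma\nearrow s$ proves \eqref{eq:goal}, and with it Proposition \ref{prop:mult}. \qed

\section{From \texorpdfstring{$\delta$}{delta}-discretised to continuous results}\label{s:cont}

What remains is standard pigeonholing, as in \cite[Section 6]{OS}. We use Hausdorff content $\mathcal{H}^\nu_\infty$, which is countably subadditive on arbitrary sets, and the discrete Frostman lemma of F\"assler and Orponen \cite[Proposition A.1]{FO}.

\begin{lemma}\label{lem:Frostman}
Let $\delta\in(0,1]$ be dyadic, $\nu\in(0,2]$ and $n\in\{1,2\}$. Every $E\subset[-1,1]^n$ with $\mathcal{H}^\nu_\infty(E)\ge c>0$ contains a $(\delta,\nu,O(1/c))$-set.
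\end{lemma}

\begin{proof}
Let $P\subset E$ be maximal subject to $|P\cap Q|\le(r/\delta)^\nu$ for every dyadic cube $Q$ of side $r\in[\delta,1]$. By maximality, each point of $E$ lies in such a cube with $|P\cap Q|\ge\frac12(r/\delta)^\nu$. The maximal cubes with this property are disjoint and cover $E$, so $c\lesssim\delta^\nu|P|$. Hence $|P\cap B(x,r)|\lesssim(r/\delta)^\nu\lesssim c^{-1}r^\nu|P|$ for $r\in[\delta,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $t=0$, the claim is $\Hd F\ge s$, which is clear. So let $t>0$. Fix $\chi>\Hd F$ and $\kappa<\min\{t,(s+t)/2,1\}$. Take $\epsilon$ from Theorem \ref{thm:discrete}, and let $0<\eta<\min\{\epsilon/2,s,t\}$. For $U\subset\R^2$ and $\ell=(u,v)$, write
\[ U_\ell:=\{x\in[-1,1]:(x,ux+v)\in U\}. \]

Since $\mathcal{L}$ has packing dimension $t$, it is a countable union of families of upper box dimension less than $t+\eta$; see \cite[Section 5.9]{Ma}. For each line in $\mathcal{L}$, we can exchange the axes if necessary, and shrink the plane by an integer factor, so that the line has parameters $\ell\in[-1,1]^2$ and $\mathcal{H}_\infty^{s-\eta}(F_\ell)\ge1/m$ for some positive integer $m$. Only countably many choices are involved, so one of them works for a subfamily of Hausdorff dimension greater than $t-\eta$. After this change of coordinates we have $L_0\subset[-1,1]^2$ and $c>0$ such that
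\[ \mathcal{H}_\infty^{t-\eta}(L_0)\ge c,\qquad|L_0|_r\le c^{-1}r^{-t-\eta},\qquad\mathcal{H}_\infty^{s-\eta}(F_\ell)\ge c \]
for all $r\in(0,1]$ and $\ell\in L_0$.

Let $j_0$ be large, and in particular such that $\sum_{j\ge j_0}j^{-2}<c$. Since $\chi>\Hd F$, we can cover $F$ by sets $U^j$, $j\ge j_0$, where $U^j$ is a union of at most $2^{j\chi}$ dyadic squares of side $2^{-j}$. By subadditivity, the sets
\[ L^j:=\{\ell\in L_0:\mathcal{H}_\infty^{s-\eta}(U^j_\ell)\ge j^{-2}\},\qquad j\ge j_0, \]
cover $L_0$. By subadditivity again, $\mathcal{H}_\infty^{t-\eta}(L^j)\ge j^{-2}$ for some $j\ge j_0$. Put $\delta=2^{-j}$.

Apply Lemma \ref{lem:Frostman}, and note that $O(j^2)r^{-\eta}\le\delta^{-2\eta}$ for $r\ge\delta$ when $j_0$ is large. We obtain a $(\delta,t,\delta^{-2\eta})$-set $L\subset L^j$ and, for each $\ell\in L$, a $(\delta,s,\delta^{-2\eta})$-set $E_\ell\subset U^j_\ell$. In particular $|E_\ell|_\delta\ge\delta^{2\eta-s}$. Also $|L|_r\le\delta^{-2\eta}r^{-t}$ for $r\in[\delta,1]$. Theorem \ref{thm:discrete} therefore gives
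\[ \delta^{-\chi}\ge|U^j|_\delta\ge\delta^{2\eta-s-\kappa}. \]
Thus $\chi\ge s+\kappa-2\eta$. Let $\eta\to0$, then $\kappa\nearrow\min\{t,(s+t)/2,1\}$ and $\chi\searrow\Hd F$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKS} N. Alon, M. Krivelevich and B. Sudakov. Tur\'an numbers of bipartite graphs and related Ramsey-type questions. \emph{Combin. Probab. Comput.} 12 (2003), 477--494.

\bibitem{Bo} J. Bourgain. The discretized sum-product and projection theorems. \emph{J. Anal. Math.} 112 (2010), 193--236.

\bibitem{BKT} J. Bourgain, N. Katz and T. Tao. A sum-product estimate in finite fields, and applications. \emph{Geom. Funct. Anal.} 14 (2004), 27--57.

\bibitem{CPZ} A. Cohen, C. Pohoata and D. Zakharov. Lower bounds for incidences. arXiv:2409.07658.

\bibitem{EM} G. A. Edgar and C. Miller. Borel subrings of the reals. \emph{Proc. Amer. Math. Soc.} 131 (2003), 1121--1129.

\bibitem{FO} K. F\"assler and T. Orponen. On restricted families of projections in $\R^3$. \emph{Proc. Lond. Math. Soc.} 109 (2014), 353--381.

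\bibitem{FS} J. Fox and B. Sudakov. Dependent random choice. \emph{Random Structures Algorithms} 38 (2011), 68--99.

\bibitem{Guth} L. Guth. \emph{Projection theory}. Notes for MIT course 18.156, Spring 2025, Lectures 22--24. MIT OpenCourseWare.

\bibitem{GKZ} L. Guth, N. H. Katz and J. Zahl. On the discretized sum-product problem. \emph{Int. Math. Res. Not. IMRN} (2021), no. 13, 9769--9785.

\bibitem{Hr} E. Hrushovski. On pseudo-finite dimensions. \emph{Notre Dame J. Form. Log.} 54 (2013), 463--495.

\bibitem{KS} A. Kostochka and B. Sudakov. On Ramsey numbers of sparse graphs. \emph{Combin. Probab. Comput.} 12 (2003), 627--641.

\bibitem{Ma} P. Mattila. \emph{Geometry of sets and measures in Euclidean spaces}. Cambridge University Press, 1995.

\bibitem{ORSW} W. O'Regan, P. Shmerkin and H. Wang. Simple proofs of discretised projection theorems. arXiv:2511.21656.

\bibitem{Or} T. Orponen. On arithmetic sums of Ahlfors-regular sets. \emph{Geom. Funct. Anal.} 32 (2022), 81--134.

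\bibitem{OS23} T. Orponen and P. Shmerkin. On the Hausdorff dimension of Furstenberg sets and orthogonal projections in the plane. \emph{Duke Math. J.} 172 (2023), 3559--3632.

\bibitem{OS} T. Orponen and P. Shmerkin. Projections, Furstenberg sets, and the $ABC$ sum-product problem. \emph{J. Amer. Math. Soc.} 39 (2026), 857--913. arXiv:2301.10199.

\bibitem{OSspread} T. Orponen and P. Shmerkin. Spread-out Furstenberg sets I: the sticky case. arXiv:2610.13677.

\bibitem{OSW} T. Orponen, P. Shmerkin and H. Wang. Kaufman and Falconer estimates for radial projections and a continuum version of Beck's theorem. \emph{Geom. Funct. Anal.} 34 (2024), 164--201.

\bibitem{OV} T. Orponen and L. Venieri. A note on expansion in prime fields. arXiv:1801.09591.

\bibitem{RW} K. Ren and H. Wang. Furstenberg sets estimate in the plane. arXiv:2308.08819.

\bibitem{TV} T. Tao and V. Vu. \emph{Additive combinatorics}. Cambridge University Press, 2006.

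\bibitem{WZ} H. Wang and J. Zahl. Sticky Kakeya sets and the sticky Kakeya conjecture. arXiv:2210.09581.

\bibitem{Wolff} T. Wolff. Recent work connected with the Kakeya problem. In \emph{Prospects in mathematics (Princeton, NJ, 1996)}, 129--162. Amer. Math. Soc., 1999.

\end{thebibliography}

\end{document}
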